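# Morita rigidity of modified quantum groups and the exact range of the Fan–Li identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Li proved that their multi-parameter modified quantum algebra is isomorphic to Lusztig's modified form $\dot{\mathbf U}$ when $q_i=v^{d_i}$. We determine exactly when such an isomorphism exists, for every connected symmetrizable Cartan datum, every field, and all parameters that are not roots of unity. The same condition is necessary and sufficient for the categories of weight modules to be equivalent as linear categories. The main step is to show that the group generated by the $q_i^2$ is a Morita invariant. For this we embed modified quantum groups of arbitrary Kac–Moody type in skew fields.

## 1. Introduction

### 1.1. The algebras

Fix a field $k$, a Cartan datum $(I,\cdot)$ and an $X$-regular root datum, so that the simple roots $\alpha_i\in X$ are linearly independent. Write $d_i=i\cdot i/2$, $a_{ij}=\langle\check\alpha_i,\alpha_j\rangle$, $\lambda_i=\langle\check\alpha_i,\lambda\rangle$ and $Q=\bigoplus\mathbb Z\alpha_i$. For $i\ne j$ put $r=1-a_{ij}$.

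Throughout, $v$ and $q_i$ $(i\in I)$ are elements of $k^\times$ that are **not roots of unity**. We write $[n]_i$ and ${r\brack l}_i$ for the symmetric quantum integers and binomial coefficients at $q_i$.

Choose $s_{ij},t_{ij},c_{i,\lambda}\in k^\times$ with $c_{i,\lambda+\alpha_j}=(s_{ij}t_{ij})^{-1}c_{i,\lambda}$. The algebra $\dot{\mathscr U}$ is generated by orthogonal idempotents $1_\lambda$ $(\lambda\in X)$ and elements $E_i1_\lambda=1_{\lambda+\alpha_i}E_i1_\lambda$, $F_i1_\lambda=1_{\lambda-\alpha_i}F_i1_\lambda$. The relations are
$$(E_iF_j-s_{ij}t_{ji}F_jE_i)1_\lambda=\delta_{ij}c_{i,\lambda}[\lambda_i]_i1_\lambda$$
and, for $i\neq j$,
$$\sum_{l=0}^r\Big(-\frac{s_{ji}}{s_{ij}}\Big)^l{r\brack l}_iE_i^{r-l}E_jE_i^l1_\lambda=0,\qquad \sum_{l=0}^r\Big(-\frac{t_{ji}}{t_{ij}}\Big)^l{r\brack l}_iF_i^{l}F_jF_i^{r-l}1_\lambda=0 .$$
This is the algebra of [FL], where a particular choice of $c$ is made using fundamental coweights.

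Let $R_{\mathbf q}$ be the case $s=t=c=1$. Lusztig's modified form $\dot{\mathbf U}$ is $R_{\mathbf v}$, where $\mathbf v=(v^{d_i})$. All modules are unital, that is, they are weight modules.

### 1.2. Previous results

The main theorem of Fan and Li [FL] assumes that $v$ is generic and $q_i=v^{d_i}$. It says that a rescaling of the generators then gives $\dot{\mathbf U}\cong\dot{\mathscr U}$, compatibly with integral forms, so that the weight categories agree.

Kang, Kashiwara and Oh [KKO, Prop. 2.7] show that, under a compatibility condition, the weight categories of their multi-parameter algebras depend only on the squares of the parameters $p_i$. Clark, Fan, Li and Wang [CFLW] identify modified quantum groups with modified quantum supergroups after multiplying $v$ by a square root of $-1$. All of these are sufficient conditions.

The necessary conditions that I know concern unmodified algebras. Li and Yu [LY] treat algebra isomorphisms in type $A$. Hu, Rosso and Xu [HRX] treat Hopf isomorphisms between two-parameter and one-parameter algebras of finite and affine type. In those settings the $K_i$ can be recognised as units or as group-like elements. In the modified form $K_i$ is a scalar on each weight, and an abstract equivalence of categories need not respect weights, dimensions or tensor products.

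### 1.3. New results

**Theorem A.** *Suppose that the Dynkin diagram is connected. It may be of finite, affine or indefinite type. For arbitrary $s,t,c$ the following are equivalent.*

1. *$q_i\in\{\epsilon_iv^{d_i},\ \epsilon_iv^{-d_i}\}$ for all $i$, where $\epsilon_i\in\{\pm1\}\subset k$ and $\epsilon_i^{a_{ij}}=\epsilon_j^{a_{ji}}$ for all $i,j$.*
2. *There is an isomorphism $\dot{\mathbf U}\to\dot{\mathscr U}$ that fixes each $1_\lambda$ and rescales the other generators.*
3. *$\dot{\mathbf U}$ and $\dot{\mathscr U}$ are isomorphic as $k$-algebras.*
4. *Their categories of weight modules are equivalent as $k$-linear categories.*

*For an arbitrary Cartan datum, (1) and (2) are equivalent to the existence of an isomorphism fixing each $1_\lambda$.*

The implication (1)⇒(2) is the rescaling argument of [FL], extended by sign changes in the spirit of [KKO]. The scaling factors lie in the group generated by $-1$ and the $s_{ij},t_{ij},c_{i,\lambda}$. So for generic $v$ the statements of [FL] on integral forms and canonical bases hold throughout the range (1).

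The new content is the converse (4)⇒(1). To my knowledge even (3)⇒(1) was not known. Connectedness cannot be dropped there: in type $A_1\times A_1$ with $X=Q$ one can exchange $q_1$ and $q_2$.

Call $\mathbf q$ **balanced** if $q_i^{a_{ij}}=q_j^{a_{ji}}$ for all $i,j$. Let $\Lambda(\mathbf q)\subset k^\times$ be the group generated by the $q_i^2$.

**Theorem B.** *Let $R=R_{\mathbf q}$ and $R'=R_{\mathbf q'}$ be attached to balanced parameters and to possibly different connected root data, each with at least two simple roots. If their module categories are $k$-linearly equivalent, then $\Lambda(\mathbf q)=\Lambda(\mathbf q')$.*

The proof detects $\Lambda$ through scalar commutators in a skew field, an idea of Alev and Dumas [AD]. Quantum groups of finite and affine type are Ore domains [Ku, Thm. 2.14], but in indefinite type no Ore skew field of fractions is available. This creates two difficulties.

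- A skew field has to be constructed. This is done in Sections 3 and 4.
- An equivalence only gives an embedding in a matrix ring over that skew field, where determinants would give $\Lambda$ only up to commensurability. Sections 5 and 6 obtain the exact group by letting a Casimir element act on operators of rank one.

## 2. Rescaling, and unbalanced parameters

**Lemma 2.1.**

(a) *For every $\mathbf q$, a rescaling of generators gives $R_{\mathbf q}\cong\dot{\mathscr U}$.*

(b) *$R_{\mathbf q}$ is unchanged when any $q_i$ is inverted.*

(c) *If $\epsilon_i=\pm1$ and $\epsilon_i^{a_{ij}}=\epsilon_j^{a_{ji}}$, then a rescaling gives $R_{\mathbf q}\cong R_{(\epsilon_iq_i)}$.*

*Proof.* (a) Define $g_{i,\lambda}$ to be $1$ on a set of representatives of $X/Q$, and extend by $g_{i,\lambda+\alpha_j}=s_{ij}g_{i,\lambda}$. Put $g'_{i,\lambda}=(g_{i,\lambda}c_{i,\lambda})^{-1}$, so that $g'_{i,\lambda+\alpha_j}=t_{ij}g'_{i,\lambda}$. As in [FL], send
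$$E_i1_\lambda\mapsto g_{i,\lambda+\alpha_i}E_i1_\lambda,\qquad F_i1_\lambda\mapsto g'_{i,\lambda}F_i1_\lambda .$$
The factor acquired by $F_jE_i1_\lambda$ is $s_{ij}t_{ji}$ times that acquired by $E_iF_j1_\lambda$. For $i=j$ the latter factor is $c_{i,\lambda}^{-1}$. Up to factors independent of $l$, the $l$-th Serre monomials acquire $(s_{ji}/s_{ij})^l$ and $(t_{ji}/t_{ij})^l$. So the two presentations correspond.

(b) Symmetric quantum integers are invariant under inversion.

(c) The sign change multiplies $[n]_i$ by $\epsilon_i^{n-1}$ and ${r\brack l}_i$ by $\epsilon_i^{la_{ij}}$. Order $I$. Then $R_{(\epsilon_iq_i)}$ is the algebra $\dot{\mathscr U}$ for $\mathbf q$ with $c_{i,\lambda}=\epsilon_i^{\lambda_i-1}$, and with $s_{ij}=t_{ji}$ equal to $\epsilon_i^{a_{ij}}$ for $i<j$ and to $1$ otherwise. Apply (a). ∎

From now on we consider only $R=R_{\mathbf q}$, and the letters $s,t,c$ are free again. The diagram is connected until the last paragraph of Section 7.

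The module category is the product of the categories $\mathcal C_\xi$ of modules with weights in a coset $\xi\in X/Q$. The algebra $R$ has the Chevalley involution $E_i1_\lambda\leftrightarrow F_i1_{-\lambda}$. Put $M_n=\{-n,-n+2,\dots,n\}$. The quantum binomial theorem reads
$$\pi_{ij}(y):=\sum_{l=0}^r(-1)^l{r\brack l}_iy^l=\prod_{m\in M_{r-1}}(1-q_i^my).\tag{2.1}$$

Let $\ell_i=q_i\otimes d_i^{-1}$, a nonzero vector of $k^\times\otimes\mathbb Q$. If $\mathbf q$ is balanced, all the $\ell_i$ are equal.

**Proposition 2.2.** *Suppose that $\mathbf q$ cannot be made balanced by inverting some of the $q_i$. Then for each $\xi$ there is a finitely generated projective module $P$ such that every $N\in\mathcal C_\xi$ with $\operatorname{Hom}(P,N)=0$ is semisimple.*

*Proof.* **Step 1.** We claim that $\pi_{ij}(q_j^{a_{ji}})\ne0$ for some adjacent $i,j$. Otherwise, for all adjacent $i,j$ we have $q_j^{a_{ji}}=q_i^m$ and $q_i^{a_{ij}}=q_j^{m'}$ with $|m|\le|a_{ij}|$ and $|m'|\le|a_{ji}|$. Then $mm'=a_{ij}a_{ji}$. Hence $q_j^{a_{ji}}=q_i^{\pm a_{ij}}$, and $\ell_j=\pm\ell_i$ with the same sign. Inverting some of the $q_i$ makes all the $\ell_i$ equal. Then $\mathbf q$ is balanced, a contradiction.

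**Step 2.** Take such $i,j$ and put $y=q_j^{a_{ji}}$. The commutator of the $E$-Serre relation with $F_j$ gives
$$0=\sum_l(-1)^l{r\brack l}_i[\lambda_j+la_{ji}]_j\,E_i^r1_\lambda=\frac{q_j^{\lambda_j}\pi_{ij}(y)-q_j^{-\lambda_j}\pi_{ij}(y^{-1})}{q_j-q_j^{-1}}\,E_i^r1_\lambda .$$
The scalar vanishes for at most one value of $\lambda_j$, so it cannot vanish at both $\lambda$ and $\lambda+\alpha_i$. Hence $E_i^{r+1}=0$, and likewise $F_i^{r+1}=0$.

By the representation theory of quantum $\mathfrak{sl}_2$ [J, Ch. 2], the weights of any module are stable under the $i$-th simple reflection and satisfy $|\lambda_i|\le r$. This bound makes $E_p$ and $F_p$ nilpotent for each neighbour $p$ of $i$, and we can repeat the argument. By connectedness, the weights of every module are stable under the Weyl group $W$, and $\bar\lambda=(\lambda_p)_{p\in I}$ takes only finitely many values on $\{\lambda:1_\lambda\neq0\}$.

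**Step 3.** Let $\Omega=\{\lambda\in\xi:1_\lambda\ne0,\ \bar\lambda\ne0\}$. We show that $\Omega/W$ is finite. By Step 2, $\Omega$ is finite modulo $Q_0=\{\beta\in Q:\bar\beta=0\}$. Note that $W$ fixes $Q_0$ pointwise.

For $\lambda\in\Omega$, the set $Q_\lambda=Q_0\cap(W\lambda-\lambda)$ is a subgroup, and $W\lambda$ is finite modulo $Q_\lambda$. The rational span of $W\lambda$ contains some simple root, hence all of them by connectedness. So $W$ acts on $(Q/Q_\lambda)\otimes\mathbb Q$ through a finite group. The average of each simple root under this group is zero, so there are no nonzero invariants. Thus $Q_0/Q_\lambda$ is finite, and $\lambda+Q_0$ meets only finitely many orbits. This proves that $\Omega/W$ is finite.

Let $P=\bigoplus R1_\lambda$, with $\lambda$ running over representatives of $\Omega/W$. If $N\in\mathcal C_\xi$ and $\operatorname{Hom}(P,N)=0$, then every weight of $N$ has $\bar\lambda=0$. All $E_i,F_i$ then act by zero, so $N$ is semisimple. ∎

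## 3. A graded skew field with derivations

In Sections 3–6 the parameters are balanced.

### 3.1. Feigin homomorphisms

Let $\tilde I=\{i^+,i^-:i\in I\}$ and $q_{i^\pm}=q_i$. Let $G$ be the algebra with generators $\theta_{i^+}=e_i$ and $\theta_{i^-}=f_i$, subject to the Serre relations among the $e_i$, the Serre relations among the $f_i$, and $e_if_j=f_je_i$. It is graded by *degree* in $\mathbb N\tilde I$. It is also graded by *weight* in $Q$, where $e_i$ has weight $\alpha_i$ and $f_i$ has weight $-\alpha_i$. Write $G_\beta$ for the part of weight $\beta$.

Define a symmetric bicharacter on $\mathbb Z\tilde I$ by $\chi(i^\pm,j^\pm)=q_i^{a_{ij}}$ and $\chi(i^+,j^-)=1$. For $a\in\tilde I$, let $\sigma_a$ be the automorphism $\theta_b\mapsto\chi(a,b)\theta_b$.

Multiply tensors by $(u\otimes u')(y\otimes y')=\chi(\deg u',\deg y)\,uy\otimes u'y'$. In the free algebra with primitive generators $\theta_a$, the Serre elements are primitive [AS, Lemma A.1]. So $G$ is a connected graded braided Hopf algebra. Let $\Delta$ be its coproduct.

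Define $\partial^+_au$ and $\sigma_a\partial_a^-u$ to be the coefficients of $\theta_a\otimes(-)$ and $(-)\otimes\theta_a$ in $\Delta u$. Then
$$\partial_a^\pm\theta_b=\delta_{ab},\qquad\partial_a^\pm(uu')=\partial_a^\pm(u)\,u'+\sigma_a^{\pm1}(u)\,\partial_a^\pm(u').\tag{3.1}$$

The next lemma is a quantum Gabber–Kac theorem; see [GK] and [L, §33.1]. We need it for parameters that may be algebraic, so we include a proof, modelled on the classical one.

**Lemma 3.1.** *$G$ has no nonzero homogeneous primitive element of total degree at least $2$.*

*Proof.* Suppose that $u$ is one, and write $\sigma_au=q_a^{b_a}u$ with $b_a\in\mathbb Z$. We first show that $b_a\le0$.

Fix $a$ and drop it from the notation. Put $\operatorname{ad}y=\theta y-\sigma(y)\theta$. Let $H$ be the subalgebra generated by all $\operatorname{ad}^n\theta_{a'}$ with $a'\ne a$. Then $G=\sum_nH\theta^n$, and by the Serre relations the skew derivation $\operatorname{ad}$ is locally nilpotent on $H$.

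By (3.1), $\partial^-$ kills $H$, and $\partial^-\theta^n$ is a nonzero multiple of $\theta^{n-1}$ for $n\ge1$. Write $u=\sum_{n\le N}u_n\theta^n$ with $u_n\in H$. If $N\geq 1$, applying $(\partial^-)^N$ gives $u_N=0$. Hence $u\in H$.

Again by (3.1), $\partial^+\!\operatorname{ad}=1-\sigma^2+q^2\operatorname{ad}\partial^+$. Since $\partial^+u=0$, induction gives
$$\partial^+\!\operatorname{ad}^nu=(1+q^2+\dots+q^{2n-2})(1-q^{2(b+n-1)})\operatorname{ad}^{n-1}u .$$
Taking the least $n\ge1$ with $\operatorname{ad}^nu=0$, we get $b=1-n\le0$.

The antipode satisfies $S(yy')=\chi(\deg y,\deg y')S(y')S(y)$, and it is $-1$ on primitive elements. If $\deg u=a_1+\dots+a_n$, then $S^2$ acts in this degree by the scalar
$$\prod_{p\ne l}\chi(a_p,a_l)=\prod_pq_{a_p}^{\,b_{a_p}-2}.$$
All the exponents are negative and all the $\ell_i$ are equal, so this scalar is not $1$. But $S^2u=u$, a contradiction. ∎

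For a word $w=(a_1,\dots,a_N)$ in $\tilde I$, let $T_w$ be the algebra generated by $t_1,\dots,t_N$ with $t_lt_p=\chi(a_p,a_l)t_pt_l$ for $p<l$. Give $t_p$ the degree and weight of $\theta_{a_p}$. The iterated coproduct, followed by the projections $G\to k[t_p]$, gives Feigin's homomorphism (see [IM], [B])
$$\rho_w:G\to T_w,\qquad\theta_a\mapsto\sum_{p:\,a_p=a}t_p .$$

Order the words by the subsequence relation. This is a directed set, and $\ker\rho_w$ decreases as $w$ grows. So in each degree the kernel stabilises.

We have $\bigcap_w\ker\rho_w=0$. Indeed, $\rho_{ww'}=(\rho_w\otimes\rho_{w'})\Delta$. A nonzero homogeneous element of least total degree in the intersection would therefore be primitive, of total degree at least $2$. This contradicts Lemma 3.1.

### 3.2. Passing to the limit

Let $K_w$ be the skew field of fractions of the Noetherian domain $T_w$. A *germ* is a family $d_w\in K_w$, defined and considered for all sufficiently large $w$.

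If $w'$ arises from $w$ by inserting one letter, with new variable $t$, then $K_{w'}$ embeds in the skew Laurent series field $K_w((t))$. Call a germ *coherent* if $d_{w'}=d_w+O(t)$ for all sufficiently large $w$ and every such insertion.

Coherent germs form a ring, which contains $G$ by §3.1. If a coherent germ is nonzero at one sufficiently large word, it is nonzero at all larger words, and its inverse is coherent. So coherent germs form a skew field.

Let $(\mathcal K_\beta)_{\beta\in Q}$ be the smallest family of subspaces of this skew field such that
$$G_\beta\subset\mathcal K_\beta,\qquad \mathcal K_\beta\mathcal K_\gamma\subset\mathcal K_{\beta+\gamma},\qquad(\mathcal K_\beta\setminus0)^{-1}\subset\mathcal K_{-\beta}.$$
We say that a statement holds *by generation* if it holds for $1$ and the $\theta_a$ and is preserved by linear combinations, products and inverses. For example, if $d\in\mathcal K_\beta$, then $d_w$ is a quotient of two weight-homogeneous elements of $T_w$ whose weights differ by $\beta$.

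Let $\sigma_a$ act on $K_w$ by $t_p\mapsto\chi(a,a_p)t_p$. For a coherent germ $d$, define germs $\partial_a^\pm d$ by prepending or appending the letter $a$:
$$d_{aw}=d_w+t\,(\partial_a^+d)_w+O(t^2),\qquad d_{wa}=d_w+t\,(\partial^-_ad)_w+O(t^2).$$
In these two cases $yt=t\sigma_a^{\pm1}(y)$ for $y\in K_w$, so (3.1) holds.

**Lemma 3.2.**

(a) *$\sigma_a$ preserves $\mathcal K_\beta$, and $\partial_a^\pm\mathcal K_\beta\subset\mathcal K_{\beta-\operatorname{wt}\theta_a}$.*

(b) *$\sigma_{i^+}=q_i^{\beta_i}\sigma_{i^-}$ on $\mathcal K_\beta$.*

(c) *Each of $\sigma_{i^+},\partial^+_{i^+},\partial^-_{i^+}$ commutes with each of $\sigma_{j^-},\partial^+_{j^-},\partial^-_{j^-}$.*

(d) *If $d,d'\in\mathcal K_0\setminus0$ and $dd'=\kappa\, d'd$ with $\kappa\in k$, then $\kappa\in\Lambda(\mathbf q)$.*

*Proof.* Parts (a) and (b) hold by generation, using $\partial_a^\pm(d^{-1})=-\sigma_a^{\pm1}(d)^{-1}\partial_a^\pm(d)\,d^{-1}$.

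For (c), the $\sigma$'s commute with one another. A skew derivation with a given twisting automorphism is determined by its values on the generators. So conjugating a $\partial$ of one family by a $\sigma$ of the other family does not change it. It follows that the commutator of two $\partial$'s from different families is a skew derivation. It kills the generators, so it is zero.

For (d), pass to $K_w$ for a large $w$ and take lexicographically leading terms. These are multiples of Laurent monomials $t^m,t^n$ of weight zero, and
$$\kappa=\prod_{p<l}\chi(a_p,a_l)^{m_ln_p-m_pn_l}.$$
Both $\chi(a,b)^2$ and $\chi(a,a)$ lie in $\Lambda(\mathbf q)$. Hence $\kappa\equiv\chi(\deg t^m,\deg t^n)$ modulo $\Lambda(\mathbf q)$. Since the weights are zero, the two degrees have the form $\sum m'_i(i^++i^-)$ and $\sum n'_j(j^++j^-)$. The value of $\chi$ on them is $\prod q_i^{2a_{ij}m_i'n'_j}\in\Lambda(\mathbf q)$. ∎

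## 4. Embedding the modified form

**Theorem 4.1.** *Fix $\xi\in X/Q$ and regard the spaces $1_\lambda R1_\mu$ $(\lambda,\mu\in\xi)$ as a $k$-linear category. It embeds in a $k$-linear category with the same objects and with morphism spaces $D_{\lambda\mu}$ such that:*

(a) *Every nonzero morphism of $D$ is invertible. The $D_{\lambda\mu}$ are complete for a multiplicative ultrametric absolute value that is trivial on $k$.*

(b) *The map $G_{\lambda-\mu}\to1_\lambda R1_\mu$ given by $u^-(f)u^+(e)\mapsto u^-(F)u^+(E)1_\mu$ is bijective. Every bounded subset of $1_\lambda R1_\mu$ spans a finite-dimensional space.*

(c) *If $d,d'\in D_{\lambda\lambda}^\times$ and $dd'=\kappa\,d'd$ with $\kappa\in k$, then $\kappa\in\Lambda(\mathbf q)$.*

*Proof.* We extend the formulas for the regular bimodule from $G$ to $\mathcal K$, and then take a commutant.

**The operators.** Put $\mathcal V_{\lambda\mu}=\mathcal K_{\lambda-\mu}[[h]]$. On this space define
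$$\mathsf A_i=\frac{q_i^{\lambda_i+2}\partial^+_{i^-}-q_i^{-\lambda_i-2}\partial^-_{i^-}}{q_i-q_i^{-1}},\qquad
\mathsf B_i=\frac{q_i^{\mu_i+2}\sigma_{i^+}\partial^-_{i^+}-q_i^{-\mu_i-2}\sigma_{i^+}^{-1}\partial^+_{i^+}}{q_i-q_i^{-1}},$$
and
$$\begin{aligned}
\mathsf E_id&=e_id+h\mathsf A_id\in\mathcal V_{\lambda+\alpha_i,\mu},&\qquad\mathsf F_id&=f_id\in\mathcal V_{\lambda-\alpha_i,\mu},\\
\mathsf E'_id&=de_i\in\mathcal V_{\lambda,\mu-\alpha_i},&\mathsf F'_id&=df_i+h\mathsf B_id\in\mathcal V_{\lambda,\mu+\alpha_i}.
\end{aligned}$$

The unprimed operators commute with the primed ones. This is immediate from (3.1), except for the pair $\mathsf E_i,\mathsf F_j'$. In $[\mathsf E_i,\mathsf F'_j]d$ the coefficient of $h^2$ vanishes by Lemma 3.2(c). The coefficient of $h$ is
$$\mathsf A_i(df_j)-\mathsf A_i(d)f_j-\mathsf B_j(e_id)+e_i\mathsf B_j(d),$$
which by (3.1) equals
$$\delta_{ij}\,\frac{\big(q_i^{\lambda_i+2}\sigma_{i^-}-q_i^{-\lambda_i-2}\sigma_{i^-}^{-1}\big)-\big(q_i^{\mu_i+2}\sigma_{i^+}-q_i^{-\mu_i-2}\sigma_{i^+}^{-1}\big)}{q_i-q_i^{-1}}\,d .$$
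This is zero by Lemma 3.2(b).

**The commutant.** Let $\mathcal O_{\lambda\mu}$ be the space of families $T=(T_\nu:\mathcal V_{\mu\nu}\to\mathcal V_{\lambda\nu})_{\nu\in\xi}$ of $k[[h]]$-linear maps that commute with all primed operators. It is $h$-adically complete.

Modulo $h$, such a $T$ commutes with right multiplication by every $e_i$ and $f_i$. By generation it commutes with right multiplication by every element of every $\mathcal K_\beta$. So modulo $h$ it is left multiplication by the element $\bar T=T_\mu(1)\bmod h$ of $\mathcal K_{\lambda-\mu}$.

If $\bar T=0$, then $T/h\in\mathcal O_{\lambda\mu}$. If $\bar T\ne0$, then $T$ is bijective modulo $h$, hence bijective, and $T^{-1}\in\mathcal O_{\mu\lambda}$.

Put $D_{\lambda\mu}=\mathcal O_{\lambda\mu}[h^{-1}]$. Each nonzero element is uniquely of the form $h^{-n}T$ with $\bar T\ne0$. Give it absolute value $2^n$, and call $\bar T$ its *symbol*. Absolute values and symbols are multiplicative. This proves (a), and (c) follows from Lemma 3.2(d).

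**The embedding.** By the above, an element of $D_{\lambda\mu}$ vanishes if it kills $1\in\mathcal V_{\mu\mu}$. The operators $h^{-1}\mathsf E_i$ and $\mathsf F_i$ satisfy the defining relations of $R$ on this vector, because $\mathsf A_i$ kills polynomials in the $e$'s and $\mathsf A_i\mathsf F_j1=\delta_{ij}[\mu_i]_i$. So $E_i\mapsto h^{-1}\mathsf E_i$, $F_i\mapsto\mathsf F_i$ defines a functor to $D$.

The map in (b) is surjective by the commutation relations. Let $g\in G_{\lambda-\mu}$ be nonzero, and let $n$ be its highest total degree in the $e$'s. Its image in $D$ has absolute value $2^n$, and its symbol is the corresponding top component of $g$. So both the map in (b) and the functor are injective. Finally, the elements of $G_{\lambda-\mu}$ of bounded $e$-degree form a finite-dimensional space. ∎

In particular each $1_\lambda R1_\lambda$ is a domain, and $1_\lambda R1_\mu\ne0$ for $\lambda,\mu\in\xi$. So each category $\mathcal C_\xi$ is indecomposable.

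## 5. The action of a Casimir element

Fix $i\in I$ and write $q=q_i$. The Casimir element $x$ is defined by
$$x1_\lambda=(q-q^{-1})^2F_iE_i1_\lambda+(q^{\lambda_i+1}+q^{-\lambda_i-1})1_\lambda .$$
It commutes with $E_i$ and $F_i$ and is fixed by the Chevalley involution. In $D$ it has absolute value $2$ and symbol $(q-q^{-1})^2f_ie_i$. In particular $x1_\lambda$ is transcendental over $k$.

Let $k[\mathsf X,\mathsf Y]$ act on $R$ by $\mathsf X\cdot u=xu$ and $\mathsf Y\cdot u=ux$. Write $\mathsf Y=\mathsf Z+\mathsf Z^{-1}$ and $\phi_m=\mathsf X-q^m\mathsf Z-q^{-m}\mathsf Z^{-1}$. Then
$$\phi_0=\mathsf X-\mathsf Y,\qquad\phi_m\phi_{-m}=\mathsf X^2-(q^m+q^{-m})\mathsf{XY}+\mathsf Y^2+(q^m-q^{-m})^2.$$
So for a finite set $M=-M\subset\mathbb Z$, the product $\Phi_M=\prod_{m\in M}\phi_m$ lies in $k[\mathsf X,\mathsf Y]$. It has total degree $|M|$ and is monic of degree $|M|$ in $\mathsf X$.

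Consider a complete ultrametrically normed $k$-algebra, with $k$ trivially valued. Call an element $x$ of it **expanding** if it is invertible and $x^{-n}\to0$. Then the Laurent series field $k((x^{-1}))$ maps into the algebra. This field contains a unique $z=x-x^{-1}-\cdots$ with $z+z^{-1}=x$. Put $\tau(u)=zuz^{-1}$. The same definitions apply in the category $D$, where every $x1_\lambda$ is expanding.

**Lemma 5.1.** *If $x$ is expanding, then $\Phi_M$ acts as $\prod_{m\in M}(\tau-q^m)$ times an invertible operator commuting with $\tau$. In particular, $\Phi_M\cdot u=0$ if and only if $u$ is a sum of $\tau$-eigenvectors with eigenvalues $q^m$, $m\in M$.*

*Proof.* Let $\mathsf L$ and $\mathsf Z$ be left and right multiplication by $z$. Then
$$\phi_m=(\tau-q^m)\,\mathsf Z\,(1-q^{-m}\mathsf L^{-1}\mathsf Z^{-1}).$$
The last factor is inverted by a convergent geometric series. ∎

The next lemma is an analogue of Kostant's theorem on the central characters of a tensor product with a finite-dimensional module [Ko].

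**Lemma 5.2.** *For $j\ne i$, the polynomial $\Phi_{M_{r-1}}$ kills $E_j1_\lambda$ and $F_j1_\lambda$.*

*Proof.* By the Chevalley involution it suffices to treat $E_j$. Put $a=a_{ij}$, $b=q^{\lambda_i+1}$, and
$$\kappa_n=bq^{2n}+b^{-1}q^{-2n},\qquad\kappa'_n=bq^{2n+a}+b^{-1}q^{-2n-a}.$$
In $D$ let $U_n=E_i^{-n}E_jE_i^n1_\lambda$. Since $F_i$ commutes with $E_j$,
$$(x-\kappa_n')U_{n+1}=(q-q^{-1})^2E_i^{-n}F_iE_jE_i^{n+1}1_\lambda=U_n(x-\kappa_n).$$
The Serre relation says that $\sum_l(-1)^l{r\brack l}_iU_l=0$. Multiplying on the left by $\prod_{0\le n<r}(x-\kappa_n')$, we find that $U_0=E_j1_\lambda$ is killed by
$$\Psi=\sum_{l=0}^r(-1)^l{r\brack l}_i\prod_{0\le n<l}(\mathsf Y-\kappa_n)\prod_{l\le n<r}(\mathsf X-\kappa_n').$$
This polynomial is monic of degree $r$ in $\mathsf X$. To prove that $\Psi=\Phi_{M_{r-1}}$, it is enough to show that it vanishes at $\mathsf X=q^m\mathsf Z+q^{-m}\mathsf Z^{-1}$ for each $m\in M_{r-1}$.

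Put $p_\pm=-(a\pm m)/2$. These are nonnegative integers with sum $r-1$. Put $\langle n\rangle_\pm=b\mathsf Z^{\pm1}q^n-q^{-n}$. After the substitution,
$$b(\kappa_n-\mathsf Y)=\langle n\rangle_+\langle n\rangle_-,\qquad b(\kappa'_n-\mathsf X)=\langle n-p_+\rangle_+\langle n-p_-\rangle_- .$$
So the following product telescopes:
$$\prod_{0\le n<l}\frac{\mathsf Y-\kappa_n}{\mathsf X-\kappa'_n}=\prod_{n=1}^{p_+}\frac{\langle l-n\rangle_+}{\langle-n\rangle_+}\ \prod_{n=1}^{p_-}\frac{\langle l-n\rangle_-}{\langle-n\rangle_-}.$$
As a function of $l$, the right side is a $k(\mathsf Z)$-linear combination of the functions $q^{m'l}$ with $m'\in M_{r-1}$. By (2.1), its sum against $(-1)^l{r\brack l}_i$ is zero. ∎

Fix $\lambda$ and put $B=1_\lambda R1_\lambda$.

**Proposition 5.3.**

(a) *In $D_{\lambda\lambda}$, every $u\in B$ is a finite sum $\sum_nu_n$ with $\tau u_n=q^{2n}u_n$.*

(b) *If $|I|\ge2$, there is $y\in B$ with $y=y_1+y_{-1}$ and $y_1\ne0$.*

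*Proof.* (a) The automorphism $\tau$ fixes $E_i$ and $F_i$. By Lemmas 5.1 and 5.2, $E_j$ and $F_j$ are sums of eigenvectors with eigenvalues $q^m$, where $m\equiv a_{ij}\pmod 2$. In a monomial of weight zero, $E_j$ and $F_j$ occur equally often. This proves (a).

(b) Take $j$ adjacent to $i$, so that $r\geq2$, and let $u=F_jE_j1_\lambda$. We show that $u_1\ne0$.

By the Serre relation, $\prod_{m\in M_{r-1}}(\operatorname{Ad}e_i-q^m)$ kills $e_j$. No polynomial of smaller degree does, since the elements $e_i^le_je_i^{r-1-l}$ are linearly independent in $G$. Thus $e_j=\sum_{m\in M_{r-1}}e_{j,m}$, where $e_{j,m}$ is a nonzero eigenvector of $\operatorname{Ad}e_i$ with eigenvalue $q^m$. Similarly $f_j=\sum f_{j,m}$ for $\operatorname{Ad}f_i$.

The nonzero products $f_{j,m}e_{j,m'}$ have distinct joint eigenvalues for $\operatorname{Ad}f_i$ and $\operatorname{Ad}e_i$, so they are linearly independent. Taking $(m,m')=(r-1,3-r)$, we see that $f_je_j$ has a nonzero component of eigenvalue $q^2$ for $\operatorname{Ad}(f_ie_i)$.

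If $u_1=0$, then $p(\tau)u=0$ for a polynomial $p$ with $p(q^2)\ne0$. Multiplying by $h$ and reducing modulo $h$ gives $p(\operatorname{Ad}(f_ie_i))(f_je_j)=0$, a contradiction.

Now take $y=\Phi_M\cdot u$ with $M=M_{2N}\setminus\{\pm2\}$ and $N$ large, and apply Lemma 5.1. ∎

For $0\ne u\in B$, define the **width** $\omega(u)$ to be the least $N\ge0$ with $\Phi_{M_{2N}}\cdot u=0$. This definition involves only $B$ and $x$. Lemma 5.1 gives the following fact, which lets us compare two different embeddings of $B$.

> $(*)$ In any complete normed algebra containing $B$ in which $x$ is expanding, $u$ is a finite sum $\sum u_n$ with $\tau u_n=q^{2n}u_n$, and $\omega(u)=\max\{|n|:u_n\ne0\}$.

In the skew field $D_{\lambda\lambda}$, the largest and the smallest index of a nonzero component are both additive under products. So, with $y$ as in Proposition 5.3(b),
$$\omega(u^m)=m\,\omega(u)\quad(m\geq1),\qquad\omega(uy^{m+1})=\omega(uy^m)+1\quad(m\gg0).\tag{5.1}$$

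## 6. Proof of Theorem B

Keep $i,q,x,B$ as in Section 5. By symmetry it suffices to prove that $q^2\in\Lambda(\mathbf q')$.

**Step 1: a matrix realisation of $B$.** The equivalence sends $R1_\lambda$ to an indecomposable finitely generated projective $R'$-module. This is a summand of some $\bigoplus_{p=1}^nR'1_{\mu_p}$, with all $\mu_p$ in one coset. Hence
$$B\cong\mathbf eS\mathbf e,\qquad S=(1_{\mu_p}R'1_{\mu_l})_{p,l},$$
for an idempotent $\mathbf e$ of the matrix algebra $S$.

Apply Theorem 4.1 to $R'$ and put $\mathbb D=D'_{\mu_1\mu_1}$. Conjugating by fixed nonzero elements of the $D'_{\mu_p\mu_1}$ embeds $S$ in $\operatorname{Mat}_n(\mathbb D)$. Use the maximum norm on matrices and on columns. Let $V=\mathbf e\mathbb D^n$, a right $\mathbb D$-vector space. Then $B$ is a unital subalgebra of the complete normed algebra
$$\mathcal E=\mathbf e\operatorname{Mat}_n(\mathbb D)\mathbf e=\operatorname{End}_{\mathbb D}V .$$

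For all $p,l$ choose $g_{pl}\in S$ with exactly one nonzero entry, in position $(p,l)$. Put $b_{pl}=\mathbf eg_{pl}\mathbf e\in B$. These operators have rank at most one. Since $\mathbf e\ne0$, they are not all zero.

**Step 2: $x$ is expanding in $\mathcal E$.** Let $\eta\in V$ and $m\geq1$. The vector $x^mb_{pl}\eta$ is the $p$-th column of $x^m$, multiplied on the right by the nonzero entry of $g_{pl}$ and then by the coordinate $\eta_l$. Therefore
$$\|x^m\|\,\|\eta\|\le C\max_{p,l}\|x^mb_{pl}\eta\|.$$
Here and below the constants do not depend on $m$ or $\eta$.

Choose $M$ such that $\Phi_M$ kills every $b_{pl}$. Dividing $\mathsf X^m$ by $\Phi_M$ shows that $x^mb_{pl}$ is a $k$-linear combination of elements $x^\alpha b_{pl}x^\beta$ with $\alpha<|M|$ and $\beta\le m$. The ultrametric inequality gives
$$\|x^m\|\,\|\eta\|\le C'\max_{0\le\beta\le m}\|x^\beta\eta\|.$$

The powers of $x$ are linearly independent. So $\|x^m\|$ is unbounded, by Theorem 4.1(b) for $R'$. Fix $m$ with $\|x^m\|\ge2C'$. Then for every $\eta\ne0$ there is $\beta\in[1,m]$ with $\|x^\beta\eta\|\ge2\|\eta\|$.

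Iterating, we obtain $0=\beta_0<\beta_1<\cdots$, with gaps at most $m$, such that $\|x^{\beta_s}\eta\|\ge2^s\|\eta\|$. Given $\beta$, take the first $\beta_s\ge\beta$. Then $s\geq\beta/m$ and $\beta_s-\beta<m$. Hence
$$2^{\beta/m}\|\eta\|\le C''\|x^\beta\eta\|,\qquad C''=\max_{0\le\alpha<m}\|x^\alpha\| .$$
So $x$ is injective on $V$, hence invertible, and $x^{-\beta}\to0$.

From now on $z$, $\tau$ and the components $u_n$ are taken in $\mathcal E$.

**Step 3: if $u\in B$ has rank one, then $q^{2\omega(u)}\in\Lambda(\mathbf q')$.** Put $N=\omega(u)$. We may assume that $N>0$. By $(*)$, $u=\sum_{|n|\le N}u_n$. The Laurent polynomial $u(t)=\sum t^nu_n$ has rank one at each $t=q^{2m}$, since there it equals $z^muz^{-m}$.

We claim that $u_N$ has rank at most one. Otherwise there are linear maps $\iota:\mathbb D^2\to V$ and $\pi:V\to\mathbb D^2$ with $\pi u_N\iota=1$. Then $t^N\pi u(t)\iota$ is a monic matrix polynomial that is singular at infinitely many $t\in k$. Each such $t$ is an eigenvalue of its companion matrix. This is impossible, because eigenvectors for distinct central eigenvalues are linearly independent over $\mathbb D$. Replacing $t$ by $t^{-1}$ shows that $u_{-N}$ also has rank at most one.

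By (5.1), $\omega(u^m)=mN$ for all $m$. The components of $u^m$ with indices $\pm mN$ are $(u_{\pm N})^m$. So by $(*)$ at least one of $u_N,u_{-N}$ is not nilpotent. Call it $u'$.

The image of $u'$ is a line in $V$. Both $u'$ and $z$ act invertibly on this line, since $u'$ is not nilpotent and $zu'=q^{\pm2N}u'z$. Choosing a basis vector of the line, we get $d,d'\in\mathbb D^\times$ with $dd'=q^{\pm2N}d'd$. By Theorem 4.1(c), $q^{2N}\in\Lambda(\mathbf q')$.

**Step 4: conclusion.** Let $u$ be a nonzero $b_{pl}$, and let $y$ be as in Proposition 5.3(b). Since $B$ is a domain, every $uy^m$ is nonzero, and so has rank one. By (5.1), two of these elements have widths that differ by $1$. Step 3 now gives $q^2\in\Lambda(\mathbf q')$. ∎

## 7. Proof of Theorem A

Lemma 2.1 gives (1)⇒(2), and (2)⇒(3)⇒(4) are clear. Assume (4). By Lemma 2.1(a), the module categories of $R_{\mathbf v}$ and $R_{\mathbf q}$ are equivalent.

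### At least two simple roots

We first show that $\mathbf q$ can be made balanced by inversions. Suppose it cannot. The indecomposable category $\mathcal C_Q$ of $R_{\mathbf v}$ is carried into a single category $\mathcal C_\xi$ of $R_{\mathbf q}$. The module $P$ of Proposition 2.2 corresponds to a finitely generated $R_{\mathbf v}$-module. So there is a finite set $\Gamma\subset Q$ such that every module in $\mathcal C_Q$ with no weight in $\Gamma$ is semisimple.

Take adjacent $i,j$, and let $\mu=-N\alpha_j$ with $N$ large. The Verma module of highest weight $\mu$ has no weight in $\Gamma$, and its endomorphism algebra is $k$. Since $\mu_i\ge0$, applying $F_i^{\mu_i+1}$ to its generator gives a singular vector. This vector is nonzero by Theorem 4.1(b). So the Verma module is not semisimple, a contradiction.

By Lemma 2.1(b) we may therefore assume that $\mathbf q$ is balanced. Theorem B gives $\Lambda(\mathbf q)=\langle v^{2g}\rangle$, where $g=\gcd_i d_i$. Thus $q_i=\epsilon_iv^{m_i}$ with $\epsilon_i=\pm1$ and $\gcd_im_i=g$.

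Balancedness gives $m_ia_{ij}=m_ja_{ji}$ and $\epsilon_i^{a_{ij}}=\epsilon_j^{a_{ji}}$. By connectedness $(m_i)$ is proportional to $(d_i)$. Comparing greatest common divisors gives $(m_i)=\pm(d_i)$. This is (1).

### One simple root

Write $q=q_i$ and $q'=v^{d_i}$. We must show that $q^2=q'^{\pm2}$. Every parameter is balanced here, so the equivalence matches indecomposable factors $\mathcal C_\xi$ and $\mathcal C'_{\xi'}$.

By Theorem 4.1, $1_\lambda R1_\lambda=k[x]$, and $E_i1_\lambda$ is invertible in $D$. So the centre of the category $\mathcal C_\xi$ is $k[x]$.

Let $\Sigma$ be the set of $a\in k$ such that $x$ acts by $a$ on two non-isomorphic simple objects of $\mathcal C_\xi$. We claim that
$$\Sigma=\{q^{\lambda_i+1}+q^{-\lambda_i-1}:\lambda\in\xi\}.$$
The displayed value occurs on the simple module of highest weight $\lambda$ and on the simple module of lowest weight $\lambda+\alpha_i$. If $x$ acts by any other scalar, then $E_i$ and $F_i$ act bijectively, and there is only one simple module with that scalar. This proves the claim.

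The equivalence induces a $k$-algebra isomorphism of centres. So $\Sigma'=\alpha\Sigma+\beta$ for some $\alpha\in k^\times$ and $\beta\in k$.

An element of infinite order in a finitely generated field has absolute value different from $1$ under some embedding in a local field [T, Lemma 4.1]. Apply this to $q$ in the field generated by $q,q',\alpha,\beta$. After inverting $q$ if necessary, $|q|>1$. Then $\Sigma'$ is unbounded, so we may also assume that $|q'|>1$.

List $\Sigma'$ in order of increasing absolute value; this is unambiguous apart from finitely many terms. The ratio of consecutive terms tends to $q'^2$. Since $\Sigma'=\alpha\Sigma+\beta$, it also tends to $q^2$. Hence $q^2=q'^2$.

### Disconnected diagrams

Lemma 2.1 does not use connectedness, so (1)⇒(2) holds in general. Conversely, suppose that an isomorphism $R_{\mathbf v}\cong R_{\mathbf q}$ fixes every $1_\lambda$. Let $J$ be a connected component and put $Q_J=\bigoplus_{j\in J}\mathbb Z\alpha_j$. Divide both algebras by the ideal generated by the $1_\lambda$ with $\lambda\notin Q_J$. By the presentation, the quotients are the corresponding algebras for $J$ with weight lattice $Q_J$. They are isomorphic, so the connected case gives (1) on $J$. This holds for every $J$, which completes the proof. ∎
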